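\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Maxwell-Dirac in three space dimensions]{Global generalized solutions in the charge class for the Maxwell-Dirac system in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

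\begin{document}

\begin{abstract}
We construct a global generalized solution of the Maxwell-Dirac system in three space dimensions for every initial spinor of finite charge, without assuming smallness, symmetry or further regularity. The solution carries a defect current, which records any charge lost to infinite frequency. Maxwell's equations hold for the total current. The Dirac equation holds exactly unless the defect contains point charges, and the defect vanishes while the potential stays in $L^1_tL^\infty_x$. Every generalized solution agrees with the classical one while the latter exists, and obeys a Lipschitz stability estimate in the scale invariant charge norm. The proof combines a pointwise form of the null structure with the flux of charge through light cones. Whether a defect can actually form is left open.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

In Lorenz gauge, the Maxwell-Dirac system (MD) on $\R^{1+3}$ is
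\begin{equation}\label{MD}
\left\{
\begin{aligned}
  &(-i\alpha^\mu\partial_\mu + M\beta)\psi = -(A^0 - \mathbf A\cdot\alpha)\psi \qquad (M \ge 0),
  \\
  &(\partial_t^2-\Delta)A^\mu = \ip{\alpha^\mu\psi}{\psi}, \qquad \partial_\mu A^\mu = 0.
\end{aligned}
\right.
\end{equation}
The spinor $\psi$ takes values in $\C^4$ and the potential $A=(A^0,\mathbf A)$ in $\R^4$. We set $\partial_0=\partial_t$, $\ip{z}{w}=w^\dagger z$ and $\alpha^0=I$. The matrices $\alpha^1,\alpha^2,\alpha^3,\beta$ are hermitian, square to $I$, and anticommute.

The large data problem for MD has the same obstacle as that for the Dirac-Klein-Gordon system (DKG): the energy has no sign \cite{GS}. What remains is the charge
$$
  Q = \int \abs{\psi(t,x)}^2\,dx.
$$
With the global problem in view, D'Ancona, Foschi and Selberg \cite{DFS2} brought the local theory of DKG in 2d below the charge norm. This approach led to global existence in 2d, due to Gr\"unrock and Pecher \cite{GP} for DKG and to D'Ancona and Selberg \cite{DS} for MD. The 1d case goes back to Chadam \cite{Ch}.

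In 3d there is no room below the charge. For $M=0$ the system is invariant under
$$
  \psi(t,x)\longrightarrow \lambda^{3/2}\psi(\lambda t,\lambda x),\qquad A(t,x)\longrightarrow\lambda A(\lambda t,\lambda x),
$$
which preserves $Q$. Local existence, first proved by Gross \cite{Gr}, is known for $\psi(0)\in H^s$ with $s>0$ \cite{DFS3}, and the problem is ill-posed for $s<0$ \cite{ST}. Global solutions are known for small, localized data \cite{Ge,FST,HIS,CL1}. For general large data we know of no global existence theorem, in any class of solutions.

Even weak solutions are problematic. For the Vlasov-Maxwell \cite{DL} and Maxwell-Schr\"odinger \cite{GNS} systems they are built from the energy, which bounds the electromagnetic field in $L^2$. No such bound is available for MD. Moreover, the potential generated by a finite charge need not be locally square integrable (see Section \ref{Optimality}), so it is not clear that the right side of the Dirac equation has a meaning.

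We consider data
\begin{equation}\label{Data}
  \psi(0)=\psi_0\in L^2,\qquad A(0)=a_0\in L^2_\loc,\qquad \partial_tA(0)=a_1\in H^{-1}_\loc,
\end{equation}
subject to the gauge condition and Gauss' law,
\begin{equation}\label{Constraints}
  a_1^0+\dv\mathbf a_0=0,\qquad \Delta a_0^0+\dv\mathbf a_1=-\abs{\psi_0}^2.
\end{equation}
Every $\psi_0\in L^2$ is allowed. For instance, one can take $a_0^0=(4\pi\abs{x})^{-1}*\abs{\psi_0}^2$, $a_1^0=0$, and any divergence free $(\mathbf a_0,\mathbf a_1)$ in the scale invariant space $\dot H^{1/2}\times\dot H^{-1/2}$.

\begin{theorem}\label{Thm1}
For all data \eqref{Data}, \eqref{Constraints}, MD has a global generalized solution. It solves \eqref{MD} in the sense of distributions as long as $A\in L^1_tL^\infty_x$. If \eqref{MD} has a solution with the same data whose spinor lies in $C_tL^2_x\cap L^2_tL^\infty_x$ on some time interval, then all generalized solutions coincide with it there.
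\end{theorem}

The definition and the full statement are in Section \ref{Null}. In a generalized solution, the source in Maxwell's equations is the Dirac current plus a defect $\nu$, and the sum is conserved. The Dirac equation has an error term which is dominated by $\nu$. For the solution we construct, this error vanishes unless $\nu$ contains point charges.

One consequence is that a classical solution has a global continuation past any time at which it breaks down. Another is that a classical solution is unique among all distributional solutions with a conserved current and a spinor merely in $L^2$. For comparison, the uniqueness theorem of Masmoudi and Nakanishi \cite{MN} concerns two solutions of finite energy, with spinors in $H^{1/2}$.

Theorem \ref{Thm1} falls short of global regularity. We do not prove that $\nu=0$ for all time, even for smooth data, and we do not prove uniqueness in the absence of a regular solution.

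The notion of solution is modelled on the measure-valued solutions of fluid dynamics \cite{DM,FGSW}. The uniqueness proof follows the relative entropy method \cite{Da,BDS}, with the charge in the role of the entropy. That compactness fails only at atoms is in the spirit of Lions \cite{Li}. The identity for the flux of charge through a light cone is classical. It was used recently by Cho and Lee \cite{CL2} to bound the retarded potential of MD from below, and by Dong and Zhao \cite{DZ}, together with the causality of the Dirac current, for the cubic Dirac equation. The new ingredients here are a product estimate (Theorem \ref{Thm2}) and a compactness theorem (Theorem \ref{Thm3}) for retarded potentials, which require only that the source be causal and conserved.

Section \ref{Notation} fixes the notation. In Section \ref{Null} we describe the null structure, state Theorems \ref{Thm2}, \ref{Thm3} and \ref{Thm4}, and deduce Theorem \ref{Thm1} from them. Theorems \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{Proof2} and \ref{Proof3}, and Section \ref{Optimality} shows that their key hypotheses cannot be dropped. The stability estimate, Theorem \ref{Thm4}, is proved in Section \ref{Proof4}.

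\section{Notation}\label{Notation}

We write $S_T=(0,T)\times\R^3$ and $L^q_TL^p=L^q((0,T);L^p(\R^3))$. Balls $B(x,\rho)$ are closed, and $\omega$ always denotes a unit vector in $\R^3$. A \emph{backward cone} is a set $\Cone=\{t\ge0,\ \abs{x-x_0}<t_0-t\}$, and $\Cone_t$ is its section at time $t$. Mollifiers are nonnegative, even, smooth and compactly supported.

For $K=(K^0,\mathbf K)\in\R^4$ and $z,z'\in\C^4$, put
$$
  K_\omega=K^0-\omega\cdot\mathbf K,\qquad \V(K)=K^0-\mathbf K\cdot\alpha,\qquad J^\mu(z,z')=\ip{\alpha^\mu z}{z'},
$$
and $J(z)=J(z,z)$. We call $K$ \emph{causal} if $\abs{\mathbf K}\le K^0$, or equivalently if $K_\omega\ge0$ for all $\omega$. We write $K\preceq K'$ if $K'-K$ is causal. In terms of the orthogonal projections $\Pi_\pm(\omega)=\frac12(I\pm\omega\cdot\alpha)$,
\begin{equation}\label{Good}
  J(z)_\omega=2\abs{\Pi_-(\omega)z}^2.
\end{equation}
Hence $J(z)$ is causal, and
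\begin{equation}\label{Parallelogram}
  J(z-z')\preceq 2J(z)+2J(z').
\end{equation}

With $\Dir=-i\alpha^\mu\partial_\mu+M\beta$, the Dirac equation reads $\Dir\psi=-\V(A)\psi$. For smooth spinors,
\begin{equation}\label{Product}
  \partial_\mu J^\mu(\psi,\psi')=i\ip{\Dir\psi}{\psi'}-i\ip{\psi}{\Dir\psi'}.
\end{equation}
By mollifying $\psi'$, one extends this to $\psi,\psi'\in L^\infty_tL^2_x$ in two cases, all conditions being local. The first is $\Dir\psi,\Dir\psi'\in L^1_tL^2_x$. The second is $\Dir\psi\in L^2_tL^1_x$, $\psi'\in L^2_tL^\infty_x$ and $\Dir\psi'\in L^1_tL^2_x$.

A \emph{current} is a bounded, weak-$*$ measurable family $K(t)$, $t\ge0$, of $\R^4$-valued finite measures on $\R^3$ such that $K_\omega(t)\ge0$ for all $\omega$. It is \emph{conserved} if $K^0(t)$ is weak-$*$ continuous and $\partial_\mu K^\mu=0$. Its \emph{charge} $K^0(t,\R^3)$ is then constant, and
\begin{equation}\label{Speed}
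  K^0(t,B(x,\rho))\le K^0(s,B(x,\rho+\abs{t-s}))\qquad(s,t\ge0).
\end{equation}
For \eqref{Speed}, test the conservation law against decreasing functions of $\pm t+(\abs{y-x}^2+\sigma^2)^{1/2}$, use causality, and let $\sigma\to0$. A conserved current on $[0,T]$ is extended to later times by $(K^0(T),0)$.

We denote by $\K(Q)$ the set of currents $K$ such that $K\preceq K'$ for some conserved current $K'$ of charge at most $Q$. This set is preserved by mollification in $x$.

Finally, $A^{(0)}\in C([0,\infty);L^2_\loc)$ is the free wave with data $(a_0,a_1)$, and
$$
  \G K(t,x)=\frac1{4\pi}\int_0^t\!\!\int_{\Sph}K(t-r,x-r\omega)\,r\,d\omega\,dr
$$
is the solution of $(\partial_t^2-\Delta)\G K=K$ with zero data. It satisfies
\begin{equation}\label{Trivial}
  \norm{\G K(t)}_{L^p}\le\int_0^t(t-s)\norm{K(s)}_{L^p}\,ds\qquad(1\le p\le\infty),
\end{equation}
and it acts on measures in the same way as on $L^1$.

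\section{Null structure and estimates on light cones}\label{Null}

Suppose a charge travels at the speed of light in the direction $\omega$. Its potential is then largest in that direction, but acts only on the component $\Pi_-(\omega)z$ of a spinor. The next lemma is a quantitative version of this. It is a physical space counterpart of the spinorial null structure used in \cite{DFS2,DFS3}.

\begin{lemma}\label{NullLemma}
If $K$ is causal, then for all $\omega$ and all $z\in\C^4$,
$$
  \abs{\V(K)z}\le\sqrt2\,K^0\bigl(J(z)_\omega\bigr)^{1/2}+\sqrt2\,\bigl(K^0K_\omega\bigr)^{1/2}\abs{z}.
$$
\end{lemma}

\begin{proof}
Write $\V(K)=2K^0\Pi_-(\omega)+(K^0\omega-\mathbf K)\cdot\alpha$. For the first term use \eqref{Good}. For the second, use $\abs{(\xi\cdot\alpha)z}=\abs{\xi}\abs{z}$ and
$$
  \abs{K^0\omega-\mathbf K}^2=(K^0)^2-2K^0\,\omega\cdot\mathbf K+\abs{\mathbf K}^2\le2K^0K_\omega. \qedhere
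$$
\end{proof}

Both $K_\omega$ and $J(z)_\omega$ are flux densities through light cones, and so they are controlled by the charge.

\begin{lemma}\label{FluxLemma}
Let $K\in\K(Q)$ be a locally integrable function. Then for a.e.\ $(t,x)$,
\begin{align}
  \label{FluxBack}
  \int_0^t\!\!\int_{\Sph}K_\omega(t-r,x-r\omega)\,r^2\,d\omega\,dr&\le Q,
  \\
  \label{FluxForward}
  \int_0^\infty\!\!\int_{\Sph}K_\omega(t+r,x+r\omega)\,r^2\,d\omega\,dr&\le Q.
\end{align}
If $K$ is the mollification in $x$ of an element of $\K(Q)$, these hold for every $(t,x)$.
\end{lemma}

\begin{proof}
Let $K'$ be a mollified conserved current of charge at most $Q$. By the divergence theorem, the integral \eqref{FluxBack} for $K'$ equals $K'^0(0,B(x,t))$. The integral \eqref{FluxForward}, restricted to $r<\rho$, equals $K'^0(t+\rho,B(x,\rho))$. This proves the last assertion. The first follows, since both integrals commute with mollification in $x$.
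\end{proof}

Together the two lemmas give the product estimate. Its first part is scale invariant.

\begin{theorem}\label{Thm2}
Suppose that $K\in\K(Q)$, and that $u$ is a spinor field with $J(u)\in\K(Q)$. Put $m=\int_0^TK^0(t,\R^3)\,dt$. Then $\G K\in L^1(S_T)$, and
\begin{equation}\label{Main}
  \norm{\V(\G K)u}_{L^2_TL^1}\le\Bigl(\frac{Q}{2\pi}\Bigr)^{1/2}\bigl(m+m^{1/2}\norm{u}_{L^2(S_T)}\bigr).
\end{equation}
Moreover, there is $C=C(Q,T)$ such that, for every $E\subset S_T$ of measure $\abs{E}\le1$,
\begin{equation}\label{Equi}
  \int_E\abs{\G K}\le C\abs{E}^{1/3},\qquad\int_E\abs{\V(\G K)u}\le C\abs{E}^{1/10}.
\end{equation}
\end{theorem}

In particular, the product $\V(A)\psi$ in the following definition is locally integrable.

\begin{definition}
Let $Q=\norm{\psi_0}_{L^2}^2$. A \emph{generalized solution} with data \eqref{Data} is a pair $(\psi,\nu)$, where $\psi:[0,\infty)\to L^2$ is weakly continuous with $\psi(0)=\psi_0$, and $\nu$ is a current with $\nu(0)=0$, such that the following hold.
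\begin{enumerate}
\item[(a)] The total current $J=J(\psi)+\nu$ is conserved.
\item[(b)] With $A=A^{(0)}+\G J$, we have $\Dir\psi=-\V(A)\psi+R$ in the sense of distributions, where the function $R$ satisfies
\begin{equation}\label{Defect}
  \norm{R}_{L^2_TL^1}\le2\sqrt Q\int_0^T\nu^0(t,\R^3)\,dt\qquad\text{for all $T>0$}.
\end{equation}
\end{enumerate}
The definition on a bounded time interval is the same.
\end{definition}

By (a),
\begin{equation}\label{Balance}
  \norm{\psi(t)}_{L^2}^2+\nu^0(t,\R^3)=Q.
\end{equation}
Weak continuity therefore implies that $\psi(t)\to\psi_0$ strongly, and $\nu^0(t,\R^3)\to0$, as $t\to0$. Also, (a) shows that $\partial_\mu\G J^\mu$ is the free wave with data $(0,\abs{\psi_0}^2)$. By \eqref{Constraints}, $\partial_\mu A^{(0)\mu}$ is the free wave with the opposite data. Hence every generalized solution satisfies
\begin{equation}\label{Maxwell}
  (\partial_t^2-\Delta)A=J,\qquad\partial_\mu A^\mu=0.
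\end{equation}
If $\nu=0$, then $R=0$, and $(\psi,A)$ is a distributional solution of \eqref{MD} with conserved current.

We can now give the full statement of the main theorem.

\begin{theorem1}
For all data \eqref{Data}, \eqref{Constraints} there is a generalized solution $(\psi,\nu)$ on $[0,\infty)$ with the following properties, for every backward cone $\Cone$.
\begin{enumerate}
\item[(i)] If for a.e.\ $t$ the measure $\nu^0(t)$ has no atom in $\Cone_t$, then $R=0$ in $\Cone$.
\item[(ii)] If $\int\norm{A(t)}_{L^\infty(\Cone_t)}\,dt<\infty$, then $R=0$ and $\nu=0$ in $\Cone$.
\end{enumerate}
Furthermore, suppose that \eqref{MD} has a solution on $[0,T]$ with the same data and with spinor $\Psi\in C([0,T];L^2)\cap L^2_TL^\infty$. Then every generalized solution has $\psi=\Psi$ and $\nu=0$ on $[0,T]$.
\end{theorem1}

Property (i) rests on the following compactness theorem.

\begin{theorem}\label{Thm3}
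Let $K_k$ and $K$ be conserved currents of charge at most $Q$, with $K_k\to K$ in the sense of distributions. Suppose that for a.e.\ $t$ the measure $K^0(t)$ has no atom in $\Cone_t$. Then $\G K_k\to\G K$ in $L^1$ on compact subsets of $\Cone$.
\end{theorem}

The uniqueness assertion is the case of equal data in the next result. The constant there involves no norm of $\psi$ other than its charge.

\begin{theorem}\label{Thm4}
Let $(\psi,\nu)$ be a generalized solution on $[0,T]$, of charge $Q$. Let $\Psi\in C([0,T];L^2)\cap L^2_TL^\infty$ solve
$$
  \Dir\Psi=-\V(\mathcal A)\Psi,\qquad\mathcal A=\mathcal A^{(0)}+\G J(\Psi),
$$
where $\mathcal A^{(0)}\in C([0,T];L^2_\loc)$ is a real free wave. Then for $0\le t\le T$,
$$
  \norm{\psi(t)-\Psi(t)}_{L^2}^2+\nu^0(t,\R^3)
  \le C\Bigl(\norm{\psi_0-\Psi(0)}_{L^2}^2+\bigl\|\abs{A^{(0)}-\mathcal A^{(0)}}\,\Psi\bigr\|_{L^1_TL^2}^2\Bigr),
$$
where $C$ depends only on $T$, $Q$, $\norm{\Psi(0)}_{L^2}$ and $\norm{\Psi}_{L^2_TL^\infty}$.
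\end{theorem}

In the rest of this section we deduce the existence part of Theorem \ref{Thm1} from Theorems \ref{Thm2} and \ref{Thm3}.

\subsection{Approximate solutions}

Choose $\psi_{0,k}\in C_c^\infty(\R^3)$ with $\psi_{0,k}\to\psi_0$ in $L^2$ and $\norm{\psi_{0,k}}_{L^2}^2\le Q$. Choose real $A^{(0)}_k\in C_c^\infty(\R^{1+3})$ with $A_k^{(0)}\to A^{(0)}$ in $L^2_\loc([0,\infty)\times\R^3)$, and let $\eta_k$ be an approximate identity on $\R^3$. Consider the problem
\begin{equation}\label{Approx}
  \Dir\psi_k=-\V(A_k^{(0)}+B_k)\psi_k,\qquad B_k=\G(\eta_k*J_k),\qquad J_k=J(\psi_k),
\end{equation}
with $\psi_k(0)=\psi_{0,k}$. By \eqref{Trivial}, for each multi-index $\gamma$,
$$
  \norm{\partial_x^\gamma B_k(t)}_{L^\infty}\le C_{k,\gamma}\int_0^t(t-s)\norm{J_k(s)}_{L^1}\,ds,
$$
and the same bound holds for differences. Hence \eqref{Approx} is locally solvable by contraction in $C_tL^2_x$. The potential is hermitian, so $J_k$ is conserved by \eqref{Product}. The solution is therefore global, and the energy inequality for the linear Dirac equation gives $\psi_k\in C^1_tH^s_x$ for all $s$. Both $J_k$ and $\eta_k*J_k$ belong to $\K(Q)$.

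\subsection{Passage to the limit}

By \eqref{Main}, the right side of \eqref{Approx} is bounded in $L^2_TL^1_\loc$. Thus $\psi_k$ is weakly equicontinuous in time, and so is $J_k^0$, by the conservation law. After passing to a subsequence, we have
$$
  \psi_k(t)\rightharpoonup\psi(t)\ \text{ in $L^2$},\qquad J_k^0(t)\rightharpoonup J^0(t)\ \text{ as measures},
$$
for every $t$, and $J_k\to J$ in the sense of distributions. Here $\psi$ is weakly continuous and $J$ is a conserved current. By \eqref{Speed} no charge escapes to spatial infinity, so $J$ has charge $Q$.

Put $w_k=\psi_k-\psi$ and $\nu=J-J(\psi)$. Since $w_k\rightharpoonup0$, we have $J(w_k)\to\nu$ in the sense of distributions. So $\nu$ is a current, $\nu(0)=0$, and (a) holds. Also
\begin{equation}\label{wLimit}
  \norm{w_k}_{L^2(S_T)}^2\longrightarrow N:=\int_0^T\nu^0(t,\R^3)\,dt.
\end{equation}
Since $J(\psi)\preceq J$, it follows from \eqref{Parallelogram} that $J(w_k)\preceq2J_k+2J$. Thus $J(w_k)\in\K(4Q)$.

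By \eqref{Equi}, the sequences $B_k$, $\V(B_k)\psi$ and $\V(B_k)w_k$ are uniformly integrable on $S_T$. We use the Dunford-Pettis theorem and pass to a further subsequence. First, $B_k\rightharpoonup\G J$ weakly in $L^1_\loc$. Next, $\V(B_k)\psi\rightharpoonup\V(\G J)\psi$. Indeed, this is clear on the set where $\abs{\psi}\le\lambda$, and the measure of the complement in $S_T$ tends to zero as $\lambda\to\infty$. Finally, we define $R$ by
\begin{equation}\label{RDef}
  \V(B_k)w_k\rightharpoonup-R\qquad\text{weakly in $L^1_\loc$}.
\end{equation}
Since also $\V(A^{(0)}_k)\psi_k\rightharpoonup\V(A^{(0)})\psi$, the limit of \eqref{Approx} is $\Dir\psi=-\V(A)\psi+R$.

\subsection{Estimate for $R$}

Fix $\lambda>0$, let $E=\{\abs{\psi}>\lambda\}$, and split $J_k=K_k+L_k$, where
$$
  K_k=\chi_E\,J_k+\chi_{E^c}\,J(w_k),\qquad L_k=\chi_{E^c}\bigl(2\re J(w_k,\psi)+J(\psi)\bigr).
$$
The sequence $L_k$ is bounded in $L^\infty_TL^2$. By the energy inequality, $\G(\eta_k*L_k)$ is bounded in $H^1(S_T)$, hence precompact in $L^2_\loc$. As $w_k\rightharpoonup0$ in $L^2$, this part contributes nothing to the limit \eqref{RDef}.

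For the other part, $K_k\preceq2J_k+2J$, so $\eta_k*K_k\in\K(4Q)$. Moreover,
$$
  \int_{S_T}K_k^0=\norm{w_k}_{L^2(S_T)}^2+\int_{E\cap S_T}\bigl(2\re\ip{w_k}{\psi}+\abs{\psi}^2\bigr)
  \longrightarrow N+\int_{E\cap S_T}\abs{\psi}^2.
$$
We apply \eqref{Main} to $\eta_k*K_k$ and $w_k$, use \eqref{wLimit}, and let first $k$ and then $\lambda$ tend to infinity. By weak lower semicontinuity of the norm,
$$
  \norm{R}_{L^2_TL^1}\le2(2Q/\pi)^{1/2}N\le2\sqrt Q\,N.
$$
This is \eqref{Defect}, so $(\psi,\nu)$ is a generalized solution.

\subsection{Proof of (i)}

The measures $J^0(t)$ and $\nu^0(t)$ have the same atoms. Theorem \ref{Thm3}, applied to $\eta_k*J_k$, shows that $B_k\to\G J$ in $L^1$ on each compact subset of $\Cone$. By Egorov's theorem, along a subsequence, the convergence is uniform and the limit is bounded outside a set of arbitrarily small measure. Outside this set, $\V(B_k)w_k\rightharpoonup0$. On the set itself, the integral of $\abs{\V(B_k)w_k}$ is uniformly small by \eqref{Equi}. Hence $R=0$ in $\Cone$.

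\subsection{Proof of (ii)}

Let $(t_1,x_1)$ be an interior point of $\Cone$. For small $\delta$, take a cutoff $\zeta\ge0$ which equals $1$ where $\abs{t-t_1},\abs{x-x_1}\le\delta$, is supported in the doubled set, and has second derivatives $O(\delta^{-2})$. By \eqref{Speed} and \eqref{Maxwell},
$$
  2\delta\,J^0(t_1,\{x_1\})\le\int\zeta\,J^0=\int A^0\,(\partial_t^2-\Delta)\zeta
  \le C\delta\int_{\abs{t-t_1}\le2\delta}\norm{A(t)}_{L^\infty(\Cone_t)}\,dt.
$$
Dividing by $\delta$ and letting $\delta\to0$, we see that there are no atoms. So $R=0$ in $\Cone$, by (i).

It follows that $\Dir\psi=-\V(A)\psi\in L^1_tL^2_x$ in $\Cone$. By \eqref{Product}, $\partial_\mu J^\mu(\psi)=0$ there, and hence $\partial_\mu\nu^\mu=0$. Since $\nu$ is causal and $\nu^0(t,\R^3)\to0$ as $t\to0$, the argument for \eqref{Speed} gives $\nu=0$ in $\Cone$.

\section{Proof of Theorem \ref{Thm2}}\label{Proof2}

Until the last subsection we assume that $K$ has been mollified in $x$.

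\subsection{A weighted estimate}

We parametrize pairs of null separated points of $S_T$ by the source point $(s,y)$ and the observation point $(s+r,y+r\omega)$, where $0<r<T-s$. Write $d\mu=dr\,d\omega\,dy\,ds$. In the integrals below, $K$ is evaluated at the source point and $u$ at the observation point. Given a weight $w(s,y,r,\omega)\ge0$, put
$$
  I(w)=\frac1{4\pi}\int w\,\abs{\V(K)u}\,r\,d\mu,\qquad W^2=\sup_{s,y}\int w^2\,dr\,d\omega.
$$
By Lemma \ref{NullLemma}, $I(w)\le\frac{\sqrt2}{4\pi}(I_1+I_2)$, where
$$
  I_1=\int w\,K^0\bigl(J(u)_\omega\bigr)^{1/2}\,r\,d\mu,\qquad
  I_2=\int w\,\bigl(K^0K_\omega\bigr)^{1/2}\abs{u}\,r\,d\mu.
$$

In $I_1$ we fix the source point and apply the Cauchy-Schwarz inequality in $(r,\omega)$. The bound \eqref{FluxForward} for $J(u)$ gives $I_1\le W\sqrt Q\,m$.

In $I_2$ we apply the Cauchy-Schwarz inequality in all variables:
$$
  I_2\le\Bigl(\int w^2K^0\,d\mu\Bigr)^{1/2}\Bigl(\int K_\omega\abs{u}^2\,r^2\,d\mu\Bigr)^{1/2}.
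$$
The first factor is at most $Wm^{1/2}$. In the second we fix the observation point and use \eqref{FluxBack} for $K$, which gives the bound $\sqrt Q\,\norm{u}_{L^2(S_T)}$. Altogether,
\begin{equation}\label{Weighted}
  I(w)\le\frac{\sqrt{2Q}}{4\pi}\,W\bigl(m+m^{1/2}\norm{u}_{L^2(S_T)}\bigr).
\end{equation}

\subsection{Proof of \eqref{Main}}

Let $h\ge0$ be in $L^2(0,T)$ and take $w=h(s+r)$. Then $W^2\le4\pi\norm{h}_{L^2}^2$, and
$$
  \int_0^Th(t)\,\norm{\V(\G K)u(t)}_{L^1}\,dt\le I(w).
$$
So \eqref{Main} follows from \eqref{Weighted} by duality.

\subsection{Proof of \eqref{Equi}}

For $0<\varepsilon\le1$, let $w$ be the characteristic function of the set where
$$
  r<\varepsilon\qquad\text{or}\qquad K_\omega(s,y)<\varepsilon K^0(s,y).
$$
If $\abs{v}\le1$, the set $\{\omega:1-v\cdot\omega<\varepsilon\}$ has area at most $2\pi\varepsilon$. Hence $W^2\le C\varepsilon$. Split $\G K=B+B'$ by inserting $1-w$ and $w$, respectively, in the integral defining $\G K$.

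Where $w=0$ we have $rK^0\le\varepsilon^{-2}r^2K_\omega$, so $\abs{B}\le C\varepsilon^{-2}$ by \eqref{FluxBack}. On the other hand, $m\le QT$ and $\norm{u}_{L^2(S_T)}^2\le QT$. Fubini's theorem and \eqref{Weighted} therefore give
$$
  \norm{B'}_{L^1(S_T)}\le C\varepsilon,\qquad\norm{\V(B')u}_{L^1(S_T)}\le C\varepsilon^{1/2}.
$$
Consequently,
$$
  \int_E\abs{\G K}\le C\bigl(\varepsilon^{-2}\abs{E}+\varepsilon\bigr),\qquad
  \int_E\abs{\V(\G K)u}\le C\bigl(\varepsilon^{-2}\abs{E}^{1/2}+\varepsilon^{1/2}\bigr).
$$
We take $\varepsilon=\abs{E}^{1/3}$ in the first inequality and $\varepsilon=\abs{E}^{1/5}$ in the second.

\subsection{General currents}

For general $K\in\K(Q)$, we apply the above to $\eta_k*K$, which has the same value of $m$. The functions $\G(\eta_k*K)=\eta_k*\G K$ are uniformly integrable, so the finite measure $\G K$ on $S_T$ is absolutely continuous. Thus $\eta_k*\G K\to\G K$ in $L^1(S_T)$, and a.e.\ along a subsequence. Fatou's lemma completes the proof.

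\section{Proof of Theorem \ref{Thm3}}\label{Proof3}

Let $T$ be the height of $\Cone$. By Theorem \ref{Thm2}, mollifying $K_k$ in $x$ at a sufficiently small scale changes $\G K_k$ by at most $1/k$ in $L^1(S_T)$. We may therefore assume that each $K_k$ has been mollified. By the conservation law, $K_k^0(t)\rightharpoonup K^0(t)$ for every $t>0$.

Since $\G K_k\to\G K$ in the sense of distributions, it is enough to show that $\G K_k$ is precompact in $L^1(\Cone')$ for each closed backward cone $\Cone'\subset\Cone$. Fix a continuous function $0\le\zeta\le1$ on $[0,\infty)\times\R^3$, with compact support in $\Cone$ and equal to $1$ on $\Cone'$. Then $\G K_k=\G(\zeta K_k)$ on $\Cone'$.

\subsection{Decomposition in velocity}

Let $\varepsilon>0$ be small. Partition the closed unit ball of $\R^3$ into finitely many Borel sets $V_j\subset B(v_j,\varepsilon/2)$, with $\abs{v_j}\le1$. Let $f_{j,k}$ be equal to $\zeta K_k^0$ where $K_k^0>0$ and $\mathbf K_k/K_k^0\in V_j$, and equal to zero elsewhere, including for $t<0$. Then
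$$
  \Bigl|\zeta K_k-\sum_j(1,v_j)f_{j,k}\Bigr|\le\varepsilon K_k^0.
$$
Put $\Omega_j=\{\omega:1-v_j\cdot\omega\ge\varepsilon\}$. Choose a continuous function $0\le a_j\le1$ on $\R^3$, supported in $\{r\omega:\varepsilon\le r\le T+1,\ \omega\in\Omega_j\}$, such that $a_j(r\omega)=1$ when $2\varepsilon\le r\le T$ and $1-v_j\cdot\omega\ge2\varepsilon$. Let $g_j$ be the finite measure
$$
  g_j(t,x)=\frac{a_j(x)}{4\pi\abs{x}}\,\delta(t-\abs{x})
$$
on $\R^{1+3}$. Then $\norm{\G f-g_j*f}_{L^1(S_T)}\le C\varepsilon\norm{f}_{L^1}$ for $f$ supported in $t\ge0$. Hence
$$
  \Bigl\|\G(\zeta K_k)-\sum_j(1,v_j)\,g_j*f_{j,k}\Bigr\|_{L^1(S_T)}\le C(Q,T)\,\varepsilon.
$$
So it suffices to prove that, for fixed $\varepsilon$ and $j$, the sequence $g_j*f_{j,k}$ is precompact in $L^2(\R^{1+3})$. From now on we drop the index $j$, and constants may depend on $\varepsilon$.

The purpose of the decomposition is that the flux now controls the whole density:
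\begin{equation}\label{Transversal}
  0\le f_k\le\frac4\varepsilon\,(K_k)_\omega\qquad\text{for all }\omega\in\Omega':=\{\omega:1-v\cdot\omega>3\varepsilon/4\}.
\end{equation}
Note that $\Omega'$ is an open neighborhood of $\Omega$. By \eqref{Transversal} and \eqref{FluxBack}, the functions $g*f_k$ are uniformly bounded, and they have a common compact support. Passing to a subsequence, we may assume that $f_k\rightharpoonup f$ as measures, and so $g*f_k\rightharpoonup g*f$ weakly in $L^2$. It remains to prove that
\begin{equation}\label{Goal}
  \limsup_{k\to\infty}\norm{g*f_k}_{L^2}^2\le\norm{g*f}_{L^2}^2.
\end{equation}

\subsection{The kernel}

Let $\kappa=g*\check g$, where $\check g(p)=g(-p)$. Then
\begin{equation}\label{TT}
  \norm{g*f_k}_{L^2}^2=\iint\kappa(p-p')f_k(p)f_k(p')\,dp\,dp'.
\end{equation}
To compute $\kappa$, note that for a test function $h$,
$$
  \int h\,\kappa=\frac1{16\pi^2}\iint\frac{a(y)a(y-x)}{\abs{y}\abs{y-x}}\,h(\abs{y}-\abs{y-x},x)\,dy\,dx.
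$$
For fixed $x\neq0$, use the coordinates $r=\abs{y}$, $r'=\abs{y-x}$ and the angle $\varphi$ about the axis through $x$. Then $dy=rr'\abs{x}^{-1}\,dr\,dr'\,d\varphi$ on the region $\abs{r-r'}<\abs{x}<r+r'$. Setting $t=r-r'$, we find that $\kappa(t,x)=0$ for $\abs{t}\ge\abs{x}$, and
$$
  \kappa(t,x)=\frac1{16\pi^2\abs{x}}\int_{(\abs{x}+t)/2}^\infty\int_0^{2\pi}a(y)a(y-x)\,d\varphi\,dr\qquad(\abs{t}<\abs{x}).
$$
Thus $\kappa$ is an even, compactly supported function with $0\le\kappa\le C/\abs{x}$, and it is continuous off the light cone. In the last integral,
$$
  \frac{y\cdot x}{\abs{y}\abs{x}}=\frac{\abs{x}^2-t^2+2rt}{2r\abs{x}},
$$
which tends to $1$ as $(t,x)$ approaches a point $(\rho,\rho\omega)$ with $\rho>0$. Hence $\kappa$ tends to zero at such a point unless $\omega\in\Omega$. It follows that $\kappa$ is continuous outside $\{0\}\cup Z\cup(-Z)$, where
$$
  Z=\{(\rho,\rho\omega):\rho>0,\ \omega\in\Omega\}.
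$$

Let $0\le\chi_\delta\le1$ be continuous on $\R^{1+3}$, equal to $0$ for $\abs{p}\le\delta/2$ and to $1$ for $\abs{p}\ge\delta$. We split $\kappa$ in \eqref{TT} into the bounded function $\kappa_\delta=\chi_\delta\kappa$ and the remainder $\kappa-\kappa_\delta$.

\subsection{Away from the diagonal}

Fix $p=(t,x)$. The set $p-Z$ is contained in the open set
$$
  U_\sigma=\{(t+\tau-r,x-r\omega):\abs{\tau}<\sigma,\ r>0,\ \omega\in\Omega'\}.
$$
By \eqref{Transversal} and \eqref{FluxBack}, $\int_{U_\sigma}f_k\le C\sigma$. Hence $f(U_\sigma)\le C\sigma$, and so $f(p-Z)=0$. By Fubini's theorem and symmetry, $\kappa_\delta(p-p')$ is continuous a.e.\ with respect to $f\otimes f$. Therefore
\begin{equation}\label{Far}
  \iint\kappa_\delta(p-p')f_k(p)f_k(p')\,dp\,dp'\longrightarrow\iint\kappa_\delta(p-p')\,df(p)\,df(p').
\end{equation}
If $\phi_\sigma$ is an approximate identity on $\R^{1+3}$, then
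$$
  \norm{g*f}_{L^2}^2\ge\norm{g*f*\phi_\sigma}_{L^2}^2\ge\iint(\kappa_\delta*\phi_\sigma*\phi_\sigma)(p-p')\,df(p)\,df(p').
$$
Letting $\sigma\to0$ and using dominated convergence, we see that the limit in \eqref{Far} is at most $\norm{g*f}_{L^2}^2$.

\subsection{Near the diagonal}

Fix $p=(t,x)$ with $t\ge0$, and let $F$ be the restriction of $f_k$ to the ball $\abs{p'-p}\le\delta$. The function $\kappa*F$ is continuous, so
$$
  \int(\kappa-\kappa_\delta)(p-p')f_k(p')\,dp'\le(\kappa*F)(p)\le C\norm{g*F}_{L^\infty}.
$$
Let $\Gamma'$ be the solid backward cone with vertex $(t+2\delta,x)$, cut off below at time $t_-=\max(t-\delta,0)$. It contains the support of $F$. Given any other solid backward cone $\Gamma$, apply the divergence theorem to $K_k$ on $\Gamma\cap\Gamma'$. The flux through each null piece of the boundary is nonnegative. So the flux through $\partial\Gamma\cap\Gamma'$ is at most the charge in the base of $\Gamma'$. By \eqref{Transversal} and \eqref{Speed},
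$$
  \norm{g*F}_{L^\infty}\le CK_k^0(t_-,B(x,3\delta))\le CK_k^0(t,B(x,4\delta)).
$$
The contribution of $\kappa-\kappa_\delta$ to \eqref{TT} is therefore at most
$$
  C\int_0^T\!\!\iint_{\abs{x-x'}\le4\delta}\zeta(t,x)\,K_k^0(t,dx)\,K_k^0(t,dx')\,dt.
$$
For each $t$, the integrand in $(x,x')$ is upper semicontinuous with compact support. So the upper limit as $k\to\infty$ is at most the same expression with $K$ in place of $K_k$. As $\delta\to0$, that expression tends to
$$
  C\int_0^T\sum_x\zeta(t,x)\,K^0(t,\{x\})^2\,dt,
$$
which is zero by hypothesis. Together with the previous subsection this proves \eqref{Goal}, and hence Theorem \ref{Thm3}.

\section{Optimality of Theorems \ref{Thm2} and \ref{Thm3}}\label{Optimality}

Both examples are point charges, $K(t)=(1,\dot z(t))\,\delta_{z(t)}$, with $z(0)=0$ and $\abs{\dot z}\le1$. These are conserved currents of charge $1$. They concern Theorems \ref{Thm2} and \ref{Thm3} only, and we do not claim that they arise from solutions of MD.

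\subsection{Necessity of the condition on $J(u)$}

For $z(t)=te_1$, the Li\'enard-Wiechert formula gives
$$
  \G K(t,x)=\frac{(1,e_1)}{4\pi(t-x_1)}\qquad\text{for }\abs{x}<t.
$$
This is not locally square integrable, since
$$
  \int_{\abs{x}<t}\frac{dx}{(t-x_1)^2}=\pi\int_{-t}^t\frac{t+x_1}{t-x_1}\,dx_1=\infty.
$$
Choose $h\ge0$ in $L^2(\abs{x}<1)$ with $\int h(x)(1-x_1)^{-1}\,dx=\infty$, and a unit vector $\xi$ in the range of $\Pi_-(e_1)$. Then $u=t^{-3/2}h(x/t)\,\xi$ belongs to $L^\infty_tL^2_x$, but $\V(\G K)u$ is not locally integrable. So in Theorem \ref{Thm2} the condition $J(u)\in\K(Q)$ cannot be replaced by a bound on the charge of $u$.

\subsection{Necessity of the condition on atoms}

Take $z_k(t)=(2k)^{-1}\sin(kt)\,e_1$. Then $K_k\to K=(1,0)\,\delta_0$, and $\G\mathbf K=0$. The functions $\G K_k$ are supported in $\abs{x}\le t$, and each point there has a single retarded time. Hence $\abs{\G\mathbf K_k}=\G\abs{\mathbf K_k}$, and
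$$
  \norm{\G\mathbf K_k}_{L^1(S_T)}=\int_0^T\frac{(T-s)^2}{2}\,\abs{\dot z_k(s)}\,ds\longrightarrow\frac{T^3}{6\pi}.
$$
So the conclusion of Theorem \ref{Thm3} fails. This radiation from a rapidly oscillating point charge is the reason for allowing an error $R$ in the Dirac equation.

\section{Proof of Theorem \ref{Thm4}}\label{Proof4}

Put $Q'=\norm{\Psi(0)}_{L^2}^2$ and $P=\norm{\Psi}_{L^2_TL^\infty}$. Since $J(\Psi)\in L^2(S_T)$, we have $\mathcal A\in L^\infty_TL^2_\loc$ by \eqref{Trivial}. Hence $\Dir\Psi\in L^2_TL^2_\loc$, and \eqref{Product} shows that $J(\Psi)$ is conserved, with charge $Q'$.

Let $u=\psi-\Psi$, and define the relative current
$$
  K=J(u)+\nu=J-2\re J(\psi,\Psi)+J(\Psi).
$$
By \eqref{Parallelogram}, $J(u)\preceq K\preceq2J+2J(\Psi)$, so both $J(u)$ and $K$ belong to $\K(2Q+2Q')$. The quantity to be estimated is
$$
  e(t)=K^0(t,\R^3)=Q+Q'-2\re\int\ip{\psi(t)}{\Psi(t)}\,dx,
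$$
where we used \eqref{Balance}. This is a continuous function of $t$.

By \eqref{Main} and \eqref{Defect}, $\Dir\psi\in L^2_TL^1_\loc$. So \eqref{Product} applies to the pair $(\psi,\Psi)$, and gives
\begin{equation}\label{Relative}
  \partial_\mu K^\mu=2\im\ip{R}{\Psi}-2\im\ip{\V(A-\mathcal A)u}{\Psi}.
\end{equation}
In the last term we replaced $\psi$ by $u$, which is allowed because $\ip{\V(A-\mathcal A)\Psi}{\Psi}$ is real. Since $J-J(\Psi)=K+2\re J(u,\Psi)$, we have
$$
  A-\mathcal A=(A^{(0)}-\mathcal A^{(0)})+\G K+2\,\G\re J(u,\Psi).
$$

We estimate the resulting four terms in $L^1(S_t)$. Write
$$
  E(t)=\int_0^te(s)\,ds,\qquad d=\bigl\|\abs{A^{(0)}-\mathcal A^{(0)}}\,\Psi\bigr\|_{L^1_TL^2}.
$$
We may assume $d<\infty$. Note that $E(t)$ bounds both $\norm{u}_{L^2(S_t)}^2$ and $\int_0^t\nu^0(s,\R^3)\,ds$. First, by \eqref{Defect},
$$
  \int_{S_t}\abs{R}\abs{\Psi}\le2\sqrt Q\,P\,E(t).
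$$
Second, by \eqref{Main} with $m=E(t)$,
$$
  \int_{S_t}\abs{\V(\G K)u}\abs{\Psi}\le C(Q+Q')^{1/2}P\,E(t).
$$
Third, $\norm{\abs{u}\abs{\Psi}}_{L^1_tL^2}\le PE(t)^{1/2}$, so \eqref{Trivial} gives
$$
  \int_{S_t}\abs{\G\re J(u,\Psi)}\abs{u}\abs{\Psi}\le CTP^2E(t).
$$
Finally,
$$
  \int_{S_t}\abs{A^{(0)}-\mathcal A^{(0)}}\abs{u}\abs{\Psi}\le d\,\sup_{s\le t}e(s)^{1/2}.
$$

In particular, the right side of \eqref{Relative} is integrable on $S_T$. We integrate it against spatial cutoffs increasing to $1$, and set $e^*(t)=\sup_{s\le t}e(s)$. This gives
$$
  e^*(t)\le e(0)+C\bigl((Q+Q')^{1/2}P+TP^2\bigr)\int_0^te^*(s)\,ds+Cd\,e^*(t)^{1/2}.
$$
The last term is at most $\frac12e^*(t)+Cd^2$, and $e(0)=\norm{\psi_0-\Psi(0)}_{L^2}^2$. Gronwall's inequality now proves Theorem \ref{Thm4}, which completes the proof of Theorem \ref{Thm1}.

\begin{thebibliography}{99}

\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Weak-strong uniqueness for measure-valued solutions}, Comm. Math. Phys. 305 (2011).

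\bibitem{Ch} J. M. Chadam, \emph{Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac equations in one space dimension}, J. Funct. Anal. 13 (1973).

\bibitem{CL1} Y. Cho and K. Lee, \emph{The global dynamics for the Maxwell-Dirac system}, arXiv:2406.18887.

\bibitem{CL2} Y. Cho and K. Lee, \emph{The retarded interaction and non-scattering for 3D Maxwell-Dirac system}, arXiv:2611.17595.

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979).

\bibitem{DFS2} P. D'Ancona, D. Foschi and S. Selberg, \emph{Local well-posedness below the charge norm for the Dirac-Klein-Gordon system in two space dimensions}, J. Hyperbolic Differ. Equ. 4 (2007).

\bibitem{DFS3} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local well-posedness of the Maxwell-Dirac system}, Amer. J. Math. 132 (2010).

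\bibitem{DS} P. D'Ancona and S. Selberg, \emph{Global well-posedness of the Maxwell-Dirac system in two space dimensions}, J. Funct. Anal. 260 (2011).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Global weak solutions of Vlasov-Maxwell systems}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. 108 (1987).

\bibitem{DZ} S. Dong and J. Zhao, \emph{Blow-up for a 3D cubic Dirac equation}, arXiv:2612.24499.

\bibitem{FGSW} E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda and E. Wiedemann, \emph{Dissipative measure-valued solutions to the compressible Navier-Stokes system}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{FST} M. Flato, J. Simon and E. Taflin, \emph{Asymptotic completeness, global existence and the infrared problem for the Maxwell-Dirac equations}, Mem. Amer. Math. Soc. 127 (1997).

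\bibitem{Ge} V. Georgiev, \emph{Small amplitude solutions of the Maxwell-Dirac equations}, Indiana Univ. Math. J. 40 (1991).

\bibitem{GS} R. T. Glassey and W. A. Strauss, \emph{Conservation laws for the classical Maxwell-Dirac and Klein-Gordon-Dirac equations}, J. Math. Phys. 20 (1979).

\bibitem{Gr} L. Gross, \emph{The Cauchy problem for the coupled Maxwell and Dirac equations}, Comm. Pure Appl. Math. 19 (1966).

\bibitem{GP} A. Gr\"unrock and H. Pecher, \emph{Global solutions for the Dirac-Klein-Gordon system in two space dimensions}, Comm. Partial Differential Equations 35 (2010).

\bibitem{GNS} Y. Guo, K. Nakamitsu and W. Strauss, \emph{Global finite-energy solutions of the Maxwell-Schr\"odinger system}, Comm. Math. Phys. 170 (1995).

\bibitem{HIS} S. Herr, M. Ifrim and M. Spitz, \emph{Modified scattering for the three dimensional Maxwell-Dirac system}, arXiv:2406.02460.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985).

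\bibitem{MN} N. Masmoudi and K. Nakanishi, \emph{Uniqueness of finite energy solutions for Maxwell-Dirac and Maxwell-Klein-Gordon equations}, Comm. Math. Phys. 243 (2003).

\bibitem{ST} S. Selberg and A. Tesfahun, \emph{Ill-posedness for the Maxwell-Dirac system below charge in space dimension three and lower}, arXiv:2002.09717.

\end{thebibliography}

\end{document}
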